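\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\algc}{\operatorname{A}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\hlink}{\tilde\Lambda}
\DeclareMathOperator{\ahlink}{\tilde\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\half}{\tfrac12}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\ops}{\mathcal{Q}}

\title[Characteristic Numbers in Dimension 4]
{Characteristic Numbers of Real Algebraic Sets\\ of Dimension 4:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCrory and Parusi\'nski found $2^{43}-43$ independent characteristic
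numbers mod 2 which vanish on the links of a four-dimensional real
algebraic set. We give a short proof of their theorem. Independence is
obtained by testing a hypothetical relation on the wedge of two
suspensions.
\end{abstract}
\maketitle

Sullivan \cite{Su} showed that every link in a real algebraic set has
even euler characteristic. Akbulut and King \cite{AK} found four more
local obstructions in dimension three, which were reinterpreted by Coste
and Kurdyka \cite{CK} and then derived by McCrory and Parusi\'nski
\cite{MP1} from the half-link operator $\hlink$ on algebraically
constructible functions.

In \cite{MP2} McCrory and Parusi\'nski determined all the conditions
which $\hlink$ and polynomial operators impose on a link $L$ in a
four-dimensional algebraic set. The set $L$ must satisfy the
Akbulut-King conditions, and $2^{43}-43$ characteristic numbers of $L$
must vanish. These numbers are independent, and $2^{29}-29$ of them come
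from $\hlink$ and the ring operations alone. We prove all of these
statements (Theorems \ref{t:29}, \ref{t:ind} and \ref{t:main}). The only
earlier proof known to us is the original one; the later accounts
\cite{Mc}, \cite{MP3} refer to it.

Section \ref{s:cf} collects the background, all of which predates
\cite{MP2} or is proved here. In section \ref{s:num} the characteristic
numbers are presented as the euler integrals of the square-free
monomials of degree $\neq1$ in 43 basic functions. The functions, and
the method of sorting their products by the dimension of the support,
are taken from \cite{MP2}. We shorten the bookkeeping by working with
one ring in place of a filtration by depth.

The main simplification is the proof of independence in section
\ref{s:ind}. The examples of \cite{MP2} are built skeleton by skeleton:
45 labelled graphs are combined by two inductions, discs and spheres are
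attached to realize the labels, and the result is thickened. We use only
disjoint unions and wedges $\Sigma A\vee\Sigma B$. The three poles of
such a wedge have links $A$, $B$ and $A\sqcup B$, so a relation among
the characteristic numbers gives an additive function of the link. But a
nonzero additive function turns out to contain a monomial of degree one.
This also accounts for the form of the number $2^{43}-43$. The shape of
our examples is close to that of Akbulut and King's first example, which
has three vertices (see \cite{Mc}). Wedges and additivity are used in
\cite{MP2} as well, to prescribe values on a graph, and the table in
Lemma \ref{l:graphs} is a variant of one found there.

Section \ref{s:pol} treats polynomial operators. Their classification,
also due to \cite{MP2}, is reproved using the series $(1+z)^f$ familiar
from $\lambda$-rings, together with an average over orthants which is an
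elementary case of the fan condition (\emph{cf.}~Bonnard \cite{Bo}).

All spaces are locally compact semialgebraic sets, possibly empty and
not necessarily of pure dimension. We use triangulation, the local conic
structure, and the uniqueness of links up to semialgebraic homeomorphism
without further comment \cite{BCR}, \cite{CK}.

\section{Constructible Functions and the Link Operator}\label{s:cf}

\subsection{Definitions and known results}
A \emph{constructible function} on $X$ is a function with finitely many
values and semialgebraic level sets. We allow rational values. If $X$ is
compact and $f$ is constant on the open simplices $\sigma$ of a
triangulation, the \emph{euler integral} of $f$ is
$\int_X f=\sum_\sigma(-1)^{\dim\sigma}f(\sigma)$. For any $X$, put
\[
\hlink f(x)=\half\int_{L_x}f,\qquad \ahlink f=f-\hlink f,
\]
where $L_x$ is the link of $x$, the intersection of $X$ with a small
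sphere about $x$. An integer-valued $f$ is \emph{euler} if $\hlink f$ is
integer-valued, and $X$ is \emph{euler} if the constant function $\one$
is.

On a real algebraic set $X$, the ring $\algc(X)$ of \emph{algebraically
constructible functions} consists of the integer combinations of the
functions $x\mapsto\chi(\pi^{-1}(x))$, where $\pi$ is a proper regular
map from an algebraic set to $X$. We quote three results.

\begin{thm}\label{t:known}
\begin{enumerate}
\item \textup{\cite[Theorem 2.5]{MP1}} If $X$ is algebraic, then
$\hlink\algc(X)\subset\algc(X)$.
\item \textup{\cite[Theorem 6.1]{PS}} If $X$ is algebraic, then
$\algc(X)$ is the set of finite sums of signs of polynomials on $X$.
\item \textup{\cite[A.7]{MP1}} If $h$ is a homeomorphism of
semialgebraic sets, and $f$ and $f\circ h$ are both constructible, then
$\hlink(f\circ h)=(\hlink f)\circ h$.
\end{enumerate}
\end{thm}

These are needed only in section \ref{s:pol}.

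\subsection{Rules for $\hlink$ and $\ahlink$}\label{s:rules}
Let $X$ be compact and triangulated, with skeletons $X_k$, and let $f$
be constant on open simplices. A small sphere about a point of $\sigma$
meets $\sigma$ in a sphere, and it meets each open simplex $\tau>\sigma$
in an open cell of dimension $\dim\tau-1$. Hence
\begin{equation}\label{e:simp}
\hlink f(\sigma)=\frac{1-(-1)^{\dim\sigma}}2\,f(\sigma)
-\frac12\sum_{\tau>\sigma}(-1)^{\dim\tau}f(\tau).
\end{equation}
We use the following rules.

\smallskip
(a) $\hlink\hlink=\hlink$ and $\int\hlink f=0$. Thus $\hlink\ahlink=0$
and $\int\ahlink f=\int f$.

(b) If $f$ is supported in $X_k$, then $\hlink f$ (for $k$ even) or
$\ahlink f$ (for $k$ odd) is supported in $X_{k-1}$.

(c) If $f$ is divisible by $2m$, then $\hlink f$ and $\ahlink f$ are
divisible by $m$.

(d) If $\pi:X\times(0,1)\to X$ is the projection, then
$\hlink(f\circ\pi)=(\ahlink f)\circ\pi$ and
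$\ahlink(f\circ\pi)=(\hlink f)\circ\pi$.

\smallskip\noindent
Rule (a) is \cite[Corollary 1.3]{MP1}, and (b) and (c) can be read from
\eqref{e:simp}. For (d) we may take $f$ to be the characteristic
function of a closed set $Z$. The links of $Z\times(0,1)$ are the
suspensions of those of $Z$, and suspension replaces $\chi$ by $2-\chi$.

\subsection{Links in $\ops$-euler spaces}
Let $\ops\subset\Q[t]$ be a set of polynomials which map $\Z$ to $\Z$.
Let $E_\ops(X)$ be the smallest ring of functions on $X$ which contains
$\one$ and is stable under $\hlink$ and under $f\mapsto Q(f)$ for
$Q\in\ops$. Call $X$ \emph{$\ops$-euler} if $E_\ops(X)$ consists of
integer-valued functions. For $\ops=\emptyset$ the usual term is
\emph{completely euler}.

\begin{lem}\label{l:local}
A compact set $L$ is the link of a point in a $\ops$-euler space if and
only if each function in $E_\ops(L)$ has integer values and even
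integral.
\end{lem}

\begin{proof}
All the operations are local, so the first condition means that the open
cone $C$ on $L$ is $\ops$-euler. Let $o$ be its vertex. By (d), the
functions of $E_\ops(C)$ are constant on the open rays from $o$, and
their restrictions to $L$ make up $E_\ops(L)$. Since
$\hlink f(o)=\half\int_Lf$, the second condition is necessary.
Conversely, it implies that each $f\in E_\ops(C)$ is integer-valued away
from $o$ and has $\hlink f(o)\in\Z$. The other operations preserve
integrality at $o$, so $f(o)\in\Z$ by induction on a formula for $f$.
\end{proof}

\section{Construction of the characteristic numbers}\label{s:num}

\subsection{The basic functions}\label{s:basic}
Let $L$ be a compact triangulated set of dimension at most 3. Put
\begin{gather*}
P_0=1,\quad P_1=t,\quad P_2=t^2-t,\quad P_3=t^3-t,\\
P_4=\half t(t-1)(t-2)(t-3)=12\tbinom t4,\quad
P_5=(t-4)P_4=60\tbinom t5 .
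\end{gather*}
On the integers, $P_2$ and $P_3$ are divisible by 2, and $P_4$ and $P_5$
by 4. Define
\[
\varphi=\ahlink\one,\quad
\beta=\hlink P_2(\varphi),\quad \gamma=\hlink P_3(\varphi),\quad
\delta=\hlink P_4(\varphi),\quad \epsilon=\hlink P_5(\varphi).
\]
If $L$ is euler, then by (c) these functions are integer-valued, and
$\delta$ and $\epsilon$ are even. In a formal product
\begin{equation}\label{e:red}
P_i(\varphi)P_j(\beta)P_k(\gamma)\,\delta^d\epsilon^e,
\qquad 0\le i,j,k\le3,\quad 0\le d,e\le1,
\end{equation}
we call $P_2(\cdot)$, $P_3(\cdot)$, $\delta$, $\epsilon$ the \emph{even
factors}. The product is \emph{reduced} if it has at most one even
factor. There are $8+24+16=48$ reduced products. Let $S$ be the set of
the 40 which remain after deleting
\[
\one,\ \varphi,\ P_2(\varphi),\ P_3(\varphi),\
\beta,\ \gamma,\ \delta,\ \epsilon .
\]
The 43 \emph{basic functions} are
\[
\varphi,\quad\beta,\quad\gamma,\quad
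\omega_\psi=\ahlink\psi\quad(\psi\in S).
\]
Of these, 29 do not involve $\delta$ or $\epsilon$. We call them
\emph{plain}. By (b), $\varphi$ is supported in $L_2$; the functions
$\beta,\gamma,\delta,\epsilon$ and all $\psi\in S$ are supported in
$L_1$; and all $\omega_\psi$ are supported in $L_0$.

Only four members of $S$ have no even factor. So by (c) the basic
functions are all integer-valued if and only if
\begin{equation}\tag{AK}
\one,\ \varphi\beta,\ \varphi\gamma,\ \beta\gamma,\ \varphi\beta\gamma
\quad\text{are euler.}
\end{equation}
These are the Akbulut-King conditions, in the form given in \cite{MP1}.
When they hold, the \emph{characteristic numbers} of $L$ are the classes
\[
\int_L\Phi\pmod 2,
\]
where $\Phi$ runs over the $2^{43}-43$ formal square-free monomials of
degree $\ne1$ in the basic functions. The $2^{29}-29$ numbers formed
from plain functions are called \emph{plain}.

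These are exactly the numbers of \cite[Theorem 4.7]{MP2}, where they are
listed as $\chi(L)$, the integrals of $\varphi\beta$, $\varphi\gamma$,
$\beta\gamma$, $\varphi\beta\gamma$, and $2^{43}-48$ sums over $L_0$.
The plain ones are those of \cite[Theorem 2.1]{MP2}.

\subsection{A ring stable under the link operator}
Assume (AK). In the ring of integer-valued functions constant on open
simplices, let $J$ be the ideal of functions which vanish on the
3-simplices and are divisible by $2^{k+1}$ on the $k$-simplices for
$k\le2$ (\emph{cf.}~\cite[Proposition 3.1]{MP1}). Formula \eqref{e:simp}
shows that $\hlink J\subset J$. Let $R$ be the ring generated by $\one$,
$J$, the basic functions, $P_4(\varphi)$, $\delta$ and $\epsilon$. Let
$R'$ be the subring generated by $\one$, $J$ and the plain basic
functions.

\begin{prop}\label{p:ring}
The rings $R$ and $R'$ are stable under $\hlink$. If the characteristic
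numbers (resp.~the plain ones) vanish, then every function in $R$
(resp.~$R'$) has even integral.
\end{prop}

\begin{proof}
We claim that the additive group of $R$ is generated by $J$,
$P_4(\varphi)$, $P_5(\varphi)$, the reduced products, and the
square-free monomials in the basic functions which contain some
$\omega_\psi$. Let $m$ be a nonempty product of basic functions and
copies of $P_4(\varphi)$, $\delta$, $\epsilon$. Two functions supported
in $L_k$, $k\le2$, agree modulo $J$ if they are congruent mod $2^{k+1}$.
There are three cases.

If $m$ contains some $\omega_\psi$, we work on $L_0$ mod 2. Then $m$ is
even, or it is congruent to a square-free monomial containing
$\omega_\psi$.

Otherwise, if $m$ contains one of $\beta,\gamma,\delta,\epsilon$, we
work on $L_1$ mod 4, where $P_4(\varphi)\equiv0$. As $t^4\equiv t^2$,
every positive power of $t$ is congruent to a combination of
$P_1,P_2,P_3$. Expand the powers of $\varphi,\beta,\gamma$ in this way
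and discard the terms with two or more even factors. What is left is a
combination of reduced products.

In the remaining case $m=\varphi^aP_4(\varphi)^b$, and we work on $L_2$
mod 8. Here $P_4^2\equiv0$, and $t^aP_4\equiv P_5$ for $a\geq1$.
Division by the monic quartic $2P_4\equiv0$ reduces $t^a$, $a\ge1$, to a
combination of $P_1,P_2,P_3$. This proves the claim.

Now $\hlink$ sends each additive generator into $R$. Indeed, it
preserves $J$; it sends $\one,\varphi,P_2(\varphi),\dots,P_5(\varphi)$
to $\one-\varphi,0,\beta,\gamma,\delta,\epsilon$; it fixes
$\beta,\gamma,\delta,\epsilon$; it sends $\psi\in S$ to
$\psi-\omega_\psi$; and it kills functions supported in $L_0$.

Each additive generator is even-valued or is a square-free monomial in
the basic functions. So only the integrals of the monomials of degree
one remain to be checked. By (a) we have $\int\varphi=\int\one$,
$\int\beta=\int\gamma=0$, and $\int\omega_\psi=\int\psi$, where $\psi$
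is even-valued or is a monomial of degree 2 or 3.

For $R'$, omit $P_4(\varphi)$, $P_5(\varphi)$ and everything involving
$\delta$ or $\epsilon$ from the argument.
\end{proof}

\begin{thm}\label{t:29}
A compact set $L$ of dimension at most $3$ is completely euler if and
only if it satisfies \textup{(AK)}. It is a link in a completely euler
space if and only if, in addition, its $2^{29}-29$ plain characteristic
numbers vanish.
\end{thm}

\begin{proof}
The functions in (AK) and all monomials in the plain basic functions lie
in $E_\emptyset(L)$. Conversely, (AK) gives $E_\emptyset(L)\subset R'$
by Proposition \ref{p:ring}. Now apply that proposition and Lemma
\ref{l:local}.
\end{proof}

\section{Independence of the numbers. Wedges of suspensions}\label{s:ind}

\subsection{Outline of the argument}
We pass from graphs to sets of dimension 2, and from these to sets of
dimension 3. The letters $G$, $M$, $L$ denote compact sets at these
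three stages, of dimension at most 1, 2, 3 respectively.

Each function of section \ref{s:basic} is given by a formula. We use the
same formula on $G$ as on $L$, but \emph{on $M$ we interchange $\hlink$
and $\ahlink$}. Thus on $M$ we have $\varphi=\hlink\one$,
$\beta=\ahlink P_2(\varphi)$, and so on. With this convention, rule (d)
says that each function on $G\times(0,1)$ or $M\times(0,1)$ is pulled
back from the function of the same name on $G$ or $M$. Rule (b) gives
\begin{equation}\label{e:vanish}
\beta=\gamma=\delta=\epsilon=0\ \text{ on } G,\qquad
\omega_\psi=0\ \text{ on } M.
\end{equation}

Let $f$ be a polynomial in these functions, and let $A$ be a set of the
first or second stage. We write $f[A]$ for the value of $f$ at the
vertex of the cone on $A$, the cone being a set of the next stage. For
instance, $\varphi[G]=\half\chi(G)$ and $\varphi[M]=1-\half\chi(M)$.

For $A$ and $B$ of the same stage, let
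\[
W(A,B)=\Sigma A\vee\Sigma B
\]
be obtained by identifying one pole of the suspension of $A$ with one
pole of the suspension of $B$. (The suspension of $\emptyset$ is two
points.) It consists of $(A\sqcup B)\times(0,1)$ and three poles, whose
links are $A$, $B$ and $A\sqcup B$. Therefore
\begin{equation}\label{e:wedge}
\int_{W(A,B)}f=f[A]+f[B]+f[A\sqcup B]-\int_Af-\int_Bf .
\end{equation}
Step 1 is a direct computation on graphs. Steps 2 and 3 both use
\eqref{e:wedge} to turn a linear relation into an additive function.

\subsection{Step 1. Graphs}
Let $\mathcal G$ be the class of finite disjoint unions $G$ of bouquets
of circles such that $\chi(G)$ is even. A point counts as a bouquet, and
$G$ may be empty. On a bouquet of $1-l$ circles, which has euler
characteristic $l$, the function $\varphi$ equals $l$ at the center and
0 elsewhere. If the components of $G\in\mathcal G$ have euler
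characteristics $l_1,\dots,l_r$, put
\[
s_j(G)=\half\int_GP_j(\varphi)=\half\sum_iP_j(l_i),\qquad j=1,\dots,5.
\]
Reduced mod 4, these integers give an element $s(G)$ of the group
\[
\Gamma=(\Z/4\Z)^3\times(2\Z/4\Z)^2,
\]
and $s(G\sqcup G')=s(G)+s(G')$.

\begin{lem}\label{l:graphs}
The map $s:\mathcal G\to\Gamma$ is onto.
\end{lem}

\begin{proof}
Here are some values of $P_j(l)$ mod 8:
\[
\begin{array}{r|ccccc}
l&P_1&P_2&P_3&P_4&P_5\\ \hline
1&1&0&0&0&0\\
-5&3&6&0&0&0\\
-6&2&2&6&0&0\\
-4&4&4&4&4&0\\
-3&5&4&0&4&4
\end{array}
\]
The table is triangular, so sums of its rows exhaust the finite group
$\Z/8\Z\times(2\Z/8\Z)^2\times(4\Z/8\Z)^2$. Sums with even first
coordinate come from graphs in $\mathcal G$, and their halves exhaust
$\Gamma$.
\end{proof}

At the vertex of the cone on $G$ the definitions give
\begin{equation}\label{e:coord}
(\varphi,\beta,\gamma,\delta,\epsilon)[G]\equiv
\big(s_1,\ P_2(s_1)-s_2,\ P_3(s_1)-s_3,\ s_4,\ s_5\big)\pmod4 .
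\end{equation}
(For $j=4,5$ we have used $P_j(s_1)-s_j\equiv s_j$.) The right side
defines a bijection of $\Gamma$. So we may regard
$\varphi,\beta,\gamma,\delta,\epsilon$ as a second system of coordinates
on $\Gamma$, and the reduced products as functions $\Gamma\to\Z/4\Z$.

\begin{lem}\label{l:tri}
If an integer combination $\sum n_\psi\psi$ of the $48$ reduced products
vanishes on $\Gamma$, then every $n_\psi$ is even.
\end{lem}

\begin{proof}
Let $(t_0,t_1,t_2,t_3)=(0,1,-1,2)$, so that $P_a(t_b)=0$ for $b<a\le3$.
Let $\psi$ have indices $(i,j,k,d,e)$ as in \eqref{e:red}. We show by
induction on their sum that $n_\psi$ is even and $n_\psi\psi=0$ on
$\Gamma$. Evaluate at the point where
$(\varphi,\beta,\gamma,\delta,\epsilon)=(t_i,t_j,t_k,2d,2e)$. Products
in which some index is larger vanish there, and the remaining terms
other than $n_\psi\psi$ vanish by induction. If $\psi$ has no even
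factor, its value at this point is 1, so $4\mid n_\psi$. Otherwise its
value is 2, so $n_\psi$ is even, and $n_\psi\psi=0$ because $\psi$ is
even-valued.
\end{proof}

\subsection{Step 2. Sets of dimension 2}
Let $T=\{\one,\beta,\gamma\}\cup S$, a set of 43 reduced products. On an
euler set $M$ they are all integer-valued, by (c).

\begin{prop}\label{p:surf}
For every $y\in(\Z/2\Z)^T$ there is a compact euler set $M$ of dimension
at most $2$ with $\int_M\psi\equiv2y_\psi\pmod4$ for all $\psi\in T$.
\end{prop}

\begin{proof}
The vectors $(\int_M\psi)_{\psi\in T}$ of euler sets $M$ add under
disjoint union, so they form a subgroup of the finite group
$(\Z/4\Z)^T$. Suppose it misses $2y$. Then some homomorphism to
$\Z/4\Z$ vanishes on the subgroup but not at $2y$. In other words, there
is a combination $f=\sum_{\psi\in T}n_\psi\psi$, with some $n_\psi$ odd,
such that
\[
\int_Mf\equiv0\pmod4\quad\text{for every euler set }M.
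\]

When $M$ is a point, every member of $T$ except $\one$ vanishes. So the
coefficient of $\one$ is divisible by 4, and we may drop that term. Then
$f[\emptyset]=0$, and $f$ vanishes on graphs by \eqref{e:vanish}.

For $G,G'\in\mathcal G$ the set $W(G,G')$ is euler, since $\varphi$ is
integer-valued on $G$, on $G'$ and at the poles. By \eqref{e:wedge},
\[
f[G]+f[G']+f[G\sqcup G']\equiv0\pmod4 .
\]
Taking $G'=\emptyset$ shows that $f[G]$ is even. Hence
$f[G\sqcup G']\equiv f[G]+f[G']\pmod 4$. By Lemma \ref{l:graphs}, $f$ is
a homomorphism $\Gamma\to2\Z/4\Z$ in the coordinates $s_j$. It is
therefore a combination of $2s_1,2s_2,2s_3,s_4,s_5$, which by
\eqref{e:coord} are the functions
$2\varphi,2\beta,2\gamma,\delta,\epsilon$. Subtract this combination
from $f$ and apply Lemma \ref{l:tri}. As $\delta,\epsilon\notin T$,
every $n_\psi$ is even, a contradiction.
\end{proof}

\subsection{Step 3. Sets of dimension 3}
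Call $M$ \emph{admissible} if it is euler and the numbers
$y_\psi(M)=\half\int_M\psi$, $\psi\in T$, are integers. The vector
$y(M)$ mod 2 is additive under disjoint union, and by Proposition
\ref{p:surf} it takes every value in $(\Z/2\Z)^T$. On the cone over $M$
we have $\hlink\beta=\beta$ and $\hlink\gamma=\gamma$, so
\begin{equation}\label{e:pole}
\varphi[M]=1-y_{\one},\quad \beta[M]=y_\beta,\quad
\gamma[M]=y_\gamma,\quad \omega_\psi[M]=\psi[M]-y_\psi .
\end{equation}
If $M$ and $M'$ are admissible, the basic functions of $W(M,M')$ are
thus integers at the three poles. They are integers elsewhere by
\eqref{e:vanish} and because $M$ and $M'$ are euler. So $W(M,M')$
satisfies (AK).

Let $v(M)\in(\Z/2\Z)^{43}$ be the vector of the values \eqref{e:pole}
mod 2, and denote its coordinates by $\varphi,\beta,\gamma,\omega_\psi$.
Then
\begin{equation}\label{e:y}
\begin{gathered}
y_{\one}=\varphi+1,\qquad y_\beta=\beta,\qquad y_\gamma=\gamma,\\
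y_\psi=\begin{cases}
\omega_\psi+\psi&\text{for }
\psi=\varphi\beta,\ \varphi\gamma,\ \beta\gamma,\ \varphi\beta\gamma,\\
\omega_\psi&\text{for the other }\psi\in S.
\end{cases}
\end{gathered}
\end{equation}
This substitution is invertible, so $v(M)$ also takes every value. Each
of the 43 polynomials in \eqref{e:y} has exactly one term of degree one,
and these terms are distinct.

\begin{thm}\label{t:ind}
Every assignment of values mod $2$ to the $2^{43}-43$ characteristic
numbers is realized by a compact set of dimension $3$ satisfying
\textup{(AK)}.
\end{thm}

\begin{proof}
By disjoint union, the assignments realized in dimension at most 3 form
a vector space over $\Z/2\Z$. If it is not the whole space, there is a
nonempty sum $F$ of distinct square-free monomials of degree $\ne1$ in
the basic functions such that $\int_LF$ is even whenever $L$ satisfies
(AK).

If $M$ is admissible, then $\int_MF$ is even: a monomial containing some
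$\omega_\psi$ vanishes on $M$, and the other monomials of degree $\neq1$
belong to $T$. So \eqref{e:wedge}, applied to $L=W(M,M')$, gives
\[
F[M\sqcup M']\equiv F[M]+F[M']\pmod2
\]
for all admissible $M$ and $M'$. Hence $F(v)$ is a linear function of
$y$. That is, as a function on $(\Z/2\Z)^{43}$, $F$ is the sum of some
of the polynomials \eqref{e:y}. A square-free polynomial over $\Z/2\Z$
is determined by its values, so this is an equality of polynomials.
Since $F$ has no term of degree one, the sum is empty and $F=0$, a
contradiction.

To make the dimension exactly 3, add a disjoint 3-sphere. Its euler
characteristic and all its basic functions are zero.
\end{proof}

\section{Polynomial operators on algebraically constructible functions}
\label{s:pol}

\subsection{Classification of the operators}
Let $\pol$ be the set of $Q\in\Q[t]$ such that $Q(f)\in\algc(X)$ for
every real algebraic set $X$ and every $f\in\algc(X)$. Taking $X$ to be
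a point shows that such a $Q$ maps $\Z$ to $\Z$.

\begin{thm}\label{t:pol}
A polynomial $Q=\sum_pn_p\binom tp$ belongs to $\pol$ if and only if
$n_p\in2^{\lfloor p/2\rfloor}\Z$ for all $p$.
\end{thm}

\begin{proof}
The power series $\sum a_pz^p$ whose coefficients are functions on $X$
with $2^{\lfloor p/2\rfloor}a_p\in\algc(X)$ form a ring. If $u$ is the
sign of a polynomial, then $u$ takes only the values $0,\pm1$, so
\[
(1+z)^u=1+uz+\half(u^2-u)(z^2-z^3+z^4-\cdots)
\]
lies in this ring. By Theorem \ref{t:known}(2), so does
$(1+z)^f=\sum\binom fpz^p$ for every $f\in\algc(X)$. Thus the condition
is sufficient.

Conversely, let $Q\in\pol$, $c\in\Z$ and $k\ge0$. On $\R^k$ we can write
\[
Q(c+\sign x_1+\dots+\sign x_k)=\sum_j\sign g_j(x)
\]
with nonzero polynomials $g_j$. Choose $r_1\gg\dots\gg r_k\gg1$ so that
at the $2^k$ points $(\pm r_1,\dots,\pm r_k)$ each $g_j$ has the sign of
its lexicographically leading term. The average of $\sign g_j$ over
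these points is then $0$ or $\pm1$. The average of the left side is
$(\mu^kQ)(c)$, where $\mu Q(t)=\half(Q(t+1)+Q(t-1))$. So every $\mu^kQ$
maps $\Z$ to $\Z$. With $\Delta Q(t)=Q(t+1)-Q(t)$ we have
\[
\Delta^{2k}Q(t)=2^k\big((\mu-1)^kQ\big)(t+k).
\]
Hence $\Delta^{2k}Q$ and $\Delta^{2k+1}Q$ map $\Z$ to $2^k\Z$. Finally,
$n_p=\Delta^pQ(0)$.
\end{proof}

In particular $P_4,P_5\in\pol$, so all 43 basic functions of $L$ lie in
$E_\pol(L)$.

\subsection{Links in $\pol$-euler spaces}
It remains to see that the operators in $\pol$ give no further
conditions.

\begin{prop}\label{p:closed}
If $L$ satisfies \textup{(AK)}, then $Q(f)\in R$ for all $f\in R$ and
$Q\in\pol$.
\end{prop}

\begin{proof}
First consider $P=\half(t^4-t^2)=P_4+3t(t-1)^2$. For $f\in R$, the
conditions $P(f)\in R$ and $P_4(f)\in R$ are equivalent. They define a
subring of $R$, because $P(1)=0$, $P(-f)=P(f)$, and
\[
P(f+g)-P(f)-P(g)\in\Z[f,g],\qquad P(fg)=f^4P(g)+g^2P(f).
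\]
This subring contains $\varphi$ by the definition of $R$. If $f\in J$,
then $P(f)=f\cdot\half(f^3-f)\in J$. If $f=P_4(\varphi)$, then $P(f)$ is
divisible by 8 and supported in $L_2$, so it lies in $J$. Every other
generator $f\ne\one$ is supported in $L_1$, so $P_4(f)\in J$. Hence $R$
is stable under $P_4$, and so also under $P_5$.

Now let $Q\in\pol$ and $f\in R$. Write $f=n+g$, with $n\in\Z$ and
$g\in R$ supported in $L_2$. The polynomial $Q(n+t)-Q(n)$ lies in
$\pol$, so it is an integer combination of the polynomials
$2^{\lfloor p/2\rfloor}\binom tp$, $p\ge1$. On the integers these are
congruent mod 8 to
\[
t,\quad P_2,\quad 3t(t-1)(t-2),\quad P_4,\quad P_5,\quad 0,\quad 0,\ \dots
\]
respectively. Therefore $Q(f)-Q(n)$ differs from an element of $R$ by a
multiple of 8 supported in $L_2$, which belongs to $J$.
\end{proof}

We can now state the full result of \cite{MP2}.

\begin{thm}\label{t:main}
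Let $L$ be a compact semialgebraic set of dimension at most $3$.
\begin{enumerate}
\item $L$ is $\pol$-euler if and only if it satisfies \textup{(AK)}.
\item $L$ is a link in a $\pol$-euler space if and only if it satisfies
\textup{(AK)} and its $2^{43}-43$ characteristic numbers vanish. This is
the case whenever $L$ is a link in a set homeomorphic to a real
algebraic set.
\item The $2^{43}-43$ characteristic numbers, and in particular the
$2^{29}-29$ plain ones, are independent on compact $\pol$-euler sets of
dimension $3$.
\end{enumerate}
\end{thm}

\begin{proof}
All monomials in the basic functions lie in $E_\pol(L)$. Conversely,
(AK) implies $E_\pol(L)\subset R$, by Propositions \ref{p:ring} and
\ref{p:closed}. This proves (1). With Lemma \ref{l:local} and the second
assertion of Proposition \ref{p:ring}, it also proves the equivalence in
(2). If $X$ is algebraic, then $E_\pol(X)\subset\algc(X)$ by Theorem
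\ref{t:known}(1), so $X$ is $\pol$-euler. By Theorem \ref{t:known}(3),
so is every semialgebraic set homeomorphic to $X$. Statement (3) follows
from (1) and Theorem \ref{t:ind}.
\end{proof}

\begin{rem}
Choose $L$ as in Theorem \ref{t:ind} with just one prescribed
characteristic number nonzero. By (d), the four-dimensional set
$\Sigma L$ is $\pol$-euler away from its poles. Thus this one number,
and no other condition of Theorem \ref{t:main}, shows that $\Sigma L$ is
not homeomorphic to a real algebraic set.
\end{rem}

\end{document}
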